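\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cV}{\mathcal V}
\newcommand{\bU}{\mathbf U}
\newcommand{\bA}{\mathbf A}
\newcommand{\bX}{\mathbf X}
\newcommand{\SNR}{\mathsf{SNR}}
\newcommand{\MSE}{\mathsf{MSE}}
\newcommand{\Edge}{\mathsf{Edge}}
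\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\sF}{\mathsf F}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\pto}{\xrightarrow{\mathbb P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\Var}{Var}

\title{Sharp Spectral Thresholds and Optimal Recovery for\\ Multi-View Spiked Wigner Models with Unknown Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $L$ symmetric matrix observations, each the sum of a signal $S_l$ of bounded rank and independent Wigner noise. The ranks, strengths and mutual alignments of the signals are arbitrary and unknown. We construct a spectral estimator with a sharp phase transition at $\SNR=1$, where
\[
\SNR=\Big\|\sum_{l=1}^L S_l\otimes S_l\Big\|.
\]
Above the threshold it estimates the supercritical part of the model consistently, and its mean squared error has an explicit limit. For Gaussian noise, this limit is the minimax error of an oracle that knows all the parameters. The limit is universal in the noise, and holds for multi-layer networks of polylogarithmic degree. Spectral methods were known to reach the threshold for rank-one views in Gaussian noise, either with known parameters (Yang, Sen and Lu) or for two views (Du, Hu and Lepsveridze). For rank-one views we also prove a nonasymptotic form of the Yang--Sen--Lu transition, which covers singular Gram matrices, the critical point, and a number of views growing with the dimension. The proofs combine Lehner's formula with a variational analysis of the matrix Dyson equation.
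\end{abstract}

\tableofcontents

\section{Introduction}
Several noisy measurements of one population can reveal structure that none of them reveals alone. The right way to combine them depends on how strong the individual signals are and how they are aligned. These quantities are rarely known, and when every view is too weak by itself they cannot be estimated one view at a time. We study this difficulty in the model
\begin{equation}\label{eq:model}
Y_l=S_l+\frac{1}{\sqrt n}W^{(l)}\in\RR^{n\times n},\qquad S_l=U\Theta_lU^\top,\qquad 1\le l\le L.
\end{equation}
The $W^{(l)}$ are independent Wigner matrices, $U\in\RR^{n\times d}$ has orthonormal columns, and $\Theta=(\Theta_1,\dots,\Theta_L)$ is a tuple of symmetric $d\times d$ matrices. Every family of low-rank symmetric signals has this form. The tuple $\Theta$ records their eigenvalues and relative positions.

For $L=1$ the problem is well understood. An eigenvalue $\theta$ of $\Theta_1$ produces an outlier near $\theta+1/\theta$ exactly when $|\theta|>1$ \cite{BBP05,BGN11}. One can therefore read the supercritical eigenvalues off the data and shrink the outliers optimally, with no prior information \cite{SN13,GD17}. Our aim is the same theory for matrices $\Theta_l$ that do not commute.

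Yang, Sen and Lu \cite{YSL26} treat rank-one signals $S_l=\sqrt{\lambda_l}\,X^{(l)}X^{(l)\top}/n$ with a positive definite Gram matrix $B$, fixed $L$ and Gaussian noise. They build a matrix from $(\lambda,B)$ by linearizing approximate message passing (AMP). Their main theorem says that its top eigenvalue leaves the bulk, with an informative eigenvector, when
\begin{equation}\label{eq:YSL}
\lambda_{\max}\big(\Diag(\sqrt\lambda)(B\odot B)\Diag(\sqrt\lambda)\big)
\end{equation}
crosses one. Du, Hu and Lepsveridze \cite{DHL26} achieve weak recovery at this threshold without the parameters when $L=2$. The extension to more views is posed as an open problem in \cite{YSL26}, which also leaves open universality for multi-layer networks.

We settle both questions in the general model \eqref{eq:model}, and show that ignorance of the parameters costs nothing even in the limiting error. The critical parameter is
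\begin{equation}\label{eq:SNR}
\SNR(\Theta)=\lambda_{\max}\Big(\sum_{l=1}^L\Theta_l\otimes\Theta_l\Big),
\end{equation}
which reduces to \eqref{eq:YSL} for rank-one views. Our estimator takes only $Y_1,\dots,Y_L$ as input. It returns zero when $\SNR(\Theta)\le1$. Otherwise it recovers the supercritical part of $\Theta$ and has explicit nonzero overlaps with $U$. For Gaussian noise its error is asymptotically minimax, even among estimators that are given $\Theta$.

Two ideas drive the proof. First, for views of higher rank the top eigenvector of the linearized AMP matrix is no longer the right object, even when $\Theta$ is known. We use an eigenvector with eigenvalue $1$ and a prescribed Gram matrix. Second, wrong parameters can also admit such an eigenvector. We prove an identity showing that, among all parameters that do, only the true one maximizes a replica-symmetric free energy.

Section~\ref{sec:main} states the results and Section~\ref{sec:outline} outlines the proofs. Section~\ref{sec:variational} is deterministic, while Sections~\ref{sec:edge} and~\ref{sec:eigvec} contain the random matrix estimates. The two spectral theorems are proved in Sections~\ref{sec:adaptive} and~\ref{sec:rankone}, and the lower bound in Appendix~\ref{sec:IT}.

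\section{Main results}\label{sec:main}

\paragraph{Notation.}
Let $\Sym_k$ be the space of real symmetric $k\times k$ matrices, ordered by $\preceq$. We write $\sigma_1\ge\sigma_2\ge\cdots$ for eigenvalues, $\ip{A}{A'}=\tr(A^\top A')$, and $\|\cdot\|$, $\|\cdot\|_F$ for the operator and Frobenius norms. We identify $\RR^k\otimes\RR^m$ with $\RR^{m\times k}$, so that $(A\otimes Y)N=YNA$ for $A\in\Sym_k$. Eigenvectors of Kronecker matrices are thus matrices. The map $R\mapsto UR$ is denoted by $\bU$.

A \emph{tuple of size $k$} is an element $T\in(\Sym_k)^L$. Inner products and Frobenius norms of tuples are summed over $l$, and $\SNR(T)$ is defined by \eqref{eq:SNR}. We associate with $T$ the self-adjoint maps
\[
\cS_T[A]=\sum_lT_lAT_l\quad(A\in\RR^{k\times k}),\qquad \cK_T[R]=\sum_l\Theta_lRT_l\quad(R\in\RR^{d\times k}).
\]

\paragraph{Assumptions.}
The matrix $U=U_n$ is deterministic and arbitrary.

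\begin{assumption}\label{ass:noise}
The entries $W^{(l)}_{ij}=W^{(l)}_{ji}$ are centered and independent for $i\le j$ and $l\le L$, and one of the following holds.
\begin{enumerate}[label=(A\arabic*)]
\item $W^{(l)}_{ij}\sim\mathcal N(0,1+\mathbf 1\{i=j\})$. In this case we set $\beta=0$.
\item For some fixed $c>0$ and some $\beta\le(\log n)^{-2-c}$, we have $|W^{(l)}_{ij}|\le\beta\sqrt n$ for all $i,j$, $|\Var W^{(l)}_{ij}-1|\le\beta$ for $i\ne j$, and $\Var W^{(l)}_{ii}\le2$.
\end{enumerate}
\end{assumption}
Errors will be measured by
\[
\epsilon_n=\sqrt{d/n}+n^{-1/4}(\log n)^{3/4}+\beta^{1/3}(\log n)^{2/3}.
\]

\begin{definition}[Rank-one model]\label{def:rankone}
Let $S_l=\sqrt{\lambda_l}\,X^{(l)}X^{(l)\top}/n$ with $\lambda_l>0$, where $X=[X^{(1)},\dots,X^{(L)}]$ has Gram matrix $X^\top X/n=B$. We assume that $B_{ll}=1$ and that $B$ is irreducible, meaning that no permutation of the views makes it block diagonal. It may be singular. Put $d=\rank B$, $\Lambda=\Diag(\lambda)$, and factor $B=V^\top V$ with $V=[v_1,\dots,v_L]\in\RR^{d\times L}$. Then $X=\sqrt n\,UV$, and \eqref{eq:model} holds with $\Theta_l=\sqrt{\lambda_l}\,v_lv_l^\top$.
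\end{definition}
The vectors $\sqrt{\lambda_l}\,v_l\otimes v_l$ have Gram matrix $\sqrt\Lambda(B\odot B)\sqrt\Lambda$, so \eqref{eq:SNR} equals \eqref{eq:YSL} in this model.

\subsection{The linearized AMP matrices and the estimator}
For any trial tuple $T$ of size $k$, define
\begin{equation}\label{eq:H}
H(T)=\sum_lT_l\otimes Y_l-\cS_T[I]\otimes I_n.
\end{equation}
In the rank-one model with $B\succ0$ and $V=\sqrt B$, the matrix $H(\Theta)$ is the one studied in \cite{YSL26}. Separating signal from noise,
\[
H(T)=\bU\cK_T\bU^\top+H_1(T),\qquad H_1(T)=Z_T-\cS_T[I]\otimes I_n,\qquad Z_T=\frac1{\sqrt n}\sum_lT_l\otimes W^{(l)}.
\]
We also use the replica-symmetric potential
\begin{equation}\label{eq:Phi}
\Phi_T(P)=\tfrac14\ip{P}{\cS_T[P]}+\tfrac12\tr P+\tfrac12\log\det(I-P),\qquad 0\preceq P\prec I_k.
\end{equation}
Proposition~\ref{prop:Q} shows that it has a unique maximizer $Q_T$, and that $Q_T\neq0$ if and only if $\SNR(T)>1$. We call $\sF(T)=\Phi_T(Q_T)$ the free energy. For the true tuple, put
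\[
d_+=\rank Q_\Theta,\qquad \MSE(\Theta)=\|\Theta\|_F^2-\ip{Q_\Theta}{\cS_\Theta[Q_\Theta]}.
\]
The projection $\Pi_+$ onto $\ran Q_\Theta$ commutes with every $\Theta_l$. We call the restriction of $\Theta$ to $\ran Q_\Theta$ its \emph{supercritical part}. For $L=d=1$ and $\Theta_1=\theta>1$, these formulas give the familiar values $Q_\Theta=1-\theta^{-2}$ and $\MSE=2-\theta^{-2}$.

Say that $T$ is \emph{$\kappa$-admissible} if it has size at most $\kappa$, $\|T\|_F\le\kappa$, and $Q_T\succeq I/\kappa$.

\begin{definition}[The estimator]\label{def:est}
Set $\kappa=\lceil\sqrt{\log\log n}\,\rceil$ and $\eta=e^{-\kappa}$.
\begin{enumerate}
\item For each $\kappa$-admissible $T$ with entries in $\eta^3\mathbb Z$, compute an orthonormal eigenbasis of the spectral subspace $\cV_T$ of $H(T)$ for the interval $[1-\eta,1+\eta]$. Discard $T$ if $\dim\cV_T>\kappa^2$.
\item \emph{Accept} the pair $(T,N)$ if $N\in\cV_T$ has coordinates in $\eta^3\mathbb Z$ and $\|N^\top N-Q_T\|_F\le\eta$.
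\item Let $(\hat T,\hat N)$ be an accepted pair with the largest $\sF(T)$, and let $\hat k$ be the size of $\hat T$. Output $\hat S_l=\hat N\hat T_l\hat N^\top$. If no pair is accepted, set $\hat k=0$ and $\hat S_l=0$.
\end{enumerate}
\end{definition}
For fixed $L$, both grids have $e^{O(\kappa^3)}=n^{o(1)}$ relevant points. The table of values $(Q_T,\sF(T))$ does not depend on the data. Given this table, the main cost is that of $n^{o(1)}$ diagonalizations in dimension at most $\kappa n$.

\subsection{The spectral phase transition}
The following is our main theorem. It places no condition on $\Theta$.

\begin{theorem}\label{thm:main}
Fix $L$, $d$ and $\Theta$, and suppose that Assumption~\ref{ass:noise} holds. As $n\to\infty$, uniformly in $U$, the following statements hold.
\begin{enumerate}[label=(\roman*)]
\item If $\SNR(\Theta)\le1$, then $\PP(\hat k=0)\to1$.
\item If $\SNR(\Theta)>1$, then $d_+\ge1$ and $\PP(\hat k=d_+)\to1$. Moreover, there are random $\Omega\in\RR^{d\times d_+}$ with $\Omega^\top\Omega=I$ and $\Omega\Omega^\top\pto\Pi_+$ such that
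\[
\hat T_l-\Omega^\top\Theta_l\Omega\pto0,\qquad U^\top\hat N-Q_\Theta\Omega\pto0,\qquad \hat N^\top\hat N-\Omega^\top Q_\Theta\Omega\pto0.
\]
\item In both cases, $\sum_l\|\hat S_l-S_l\|_F^2\to\MSE(\Theta)$ in probability and in mean.
\end{enumerate}
\end{theorem}
The proof is in Section~\ref{sec:adaptive}. The matrix $\Omega$ is unavoidable, since the signals determine $\Theta$ only up to a change of orthonormal basis. In the rank-one model, all parameters are recovered as soon as the threshold is crossed, including those of views that are individually subcritical.

\begin{corollary}\label{cor:rankone}
Consider the rank-one model with fixed $(\lambda,B)$ and $\SNR(\Theta)>1$. Let $\hat v_l$ be a top unit eigenvector of $\hat T_l$, and put $\hat V=[\hat v_1,\dots,\hat v_L]$ and $\hat X=\sqrt n\,\hat N\hat V$. Then $Q_\Theta\succ0$, and after a suitable choice of the signs of the $\hat v_l$,
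\[
\|\hat T_l\|_F^2\pto\lambda_l,\qquad \hat V^\top\hat V\pto B,\qquad \tfrac1n\hat X^\top X\pto V^\top Q_\Theta V,\qquad \tfrac1n\hat X^\top\hat X\pto V^\top Q_\Theta V.
\]
\end{corollary}

Our second theorem concerns the matrix of \cite{YSL26} itself. Here $L$, $\lambda$ and $B$ may depend on $n$.

\begin{theorem}\label{thm:rankone}
Consider the rank-one model with $n\ge3$ and $d\le n/2$, under Assumption~\ref{ass:noise}. Write $H=H(\Theta)$ and $Q=Q_\Theta$, let $N$ be a top unit eigenvector of $H$, and put
\[
\sigma_+=\inf_{A\succ0}\sigma_1\big(A^{-1}+\cS_\Theta[A-I]\big),\qquad \delta_n=C\,\|\sqrt\Lambda B\sqrt\Lambda\|^{1/2}\epsilon_n,
\]
where $C$ is a universal constant. With probability at least $1-2n^{-10}$, the noise edge satisfies $|\sigma_1(H_1(\Theta))-\sigma_+|\le\delta_n$, and \emph{(i)} and \emph{(ii)} below hold.
\begin{enumerate}[label=(\roman*)]
\item If $\SNR(\Theta)\le1$, then $|\sigma_1(H)-\sigma_+|\le\delta_n$. Here $\sigma_+\le1$, with equality exactly when $\SNR(\Theta)=1$.
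\item If $\SNR(\Theta)>1$, then $q=\sigma_d(Q)>0$ and
\[
|\sigma_1(H)-1|\le\delta_n,\qquad \sigma_+\le1-\frac{q^2}4,\qquad \|U^\top N\|_F^2\ge\frac{q^2/4-2\delta_n}{\SNR(\Theta)}.
\]
\item If $\SNR(\Theta)>1$ and $(\lambda,B)$ is fixed, there is $\eta_0>0$ such that, with probability $1-O(n^{-9})$, we have $\sigma_2(H)\le1-\eta_0$ and
\[
U^\top N=\pm\frac{Q}{\sqrt{\tr Q}}+O(\sqrt{\epsilon_n}),\qquad N^\top N=\frac{Q}{\tr Q}+O(\sqrt{\epsilon_n}).
\]
\end{enumerate}
\end{theorem}
The proof is in Section~\ref{sec:rankone}. If $\|\sqrt\Lambda B\sqrt\Lambda\|$ is bounded and $\rank B=o(n)$, then $\delta_n\to0$ however large $L$ is. For $B\succ0$ and Gaussian noise, part (iii) gives the overlaps of \cite{YSL26}, in whose notation $M(1)=V(I-Q)V$ and $c^*=\tr Q$.

\begin{remark}[Random spikes and networks]\label{rem:ext}
The spectral proofs use the noise only through Proposition~\ref{prop:edge}. By Weyl's inequality, the conclusions in probability for fixed $\Theta$ persist if each $Y_l$ is perturbed by a matrix of norm at most $n^{-c'}$, with $\epsilon_n+n^{-c'}$ in place of $\epsilon_n$. This covers two further settings.

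The first is that of random spikes, independent of the noise, with $\|X^\top X/n-B\|\le n^{-c}$ with high probability, as in \cite{YSL26}. Condition on $X$ and replace $(X^\top X/n)^{1/2}$ by $B^{1/2}$ in the polar decomposition of $X/\sqrt n$. The change has norm at most $n^{-c/2}$.

The second is the multi-layer block model. Let $X\in\{\pm1\}^{n\times L}$, and let layer $l$ contain each edge $\{i,j\}$ independently with probability $p_l+\sqrt{p_l(1-p_l)\lambda_l/n}\,X_i^{(l)}X_j^{(l)}$. Subtract $p_l$ from the off-diagonal entries of the adjacency matrix and divide by $\sqrt{np_l(1-p_l)}$. Up to a diagonal error of order $1/n$, this gives \eqref{eq:model} with $\beta=O(\max_l(np_l)^{-1/2})$. The results therefore apply whenever $(\log n)^{4+c}\le np_l\le n/2$.
\end{remark}

\subsection{Information-theoretic optimality}
The error in Theorem~\ref{thm:main} cannot be improved, even with knowledge of $\Theta$.

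\begin{proposition}\label{prop:IT}
Fix $\Theta$ and assume \emph{(A1)}. Then
\[
\lim_{n\to\infty}\ \inf_{\tilde S}\ \sup_U\ \EE\sum_l\|\tilde S_l-S_l\|_F^2=\MSE(\Theta),
\]
where the infimum is over all measurable functions of $(Y_1,\dots,Y_L,\Theta)$. The Bayes risk for uniformly distributed $U$ has the same limit.
\end{proposition}
By \eqref{eq:MDE} below, $\MSE(\Theta)$ is smaller than the error $\|\Theta\|_F^2$ of the zero estimator exactly when $\SNR(\Theta)>1$. The proof is in Appendix~\ref{sec:IT}.

\subsection{Related work}

\paragraph{Multi-view spiked models.}
The closest works are \cite{YSL26} and \cite{DHL26}. From \cite{YSL26} we take the linearized AMP matrix, the special role of the eigenvalue $1$, and the link between the matrix Dyson equation and a replica-symmetric free energy. That paper also proves a bulk law and counts the lower outliers, which we do not revisit. Searching over a grid of trial parameters is the approach of \cite{DHL26}. For two rank-one Gaussian views, they obtain detection, an overlap bounded away from zero, and consistent estimates of the two signal strengths. They also treat Wishart and canonical correlation models. In the Wigner setting, Theorem~\ref{thm:main} removes the restrictions on the number of views, the rank and the noise, and replaces weak recovery by the optimal error. Subgraph counts reach the threshold for two views \cite{Li25} and for certain multi-layer block models of bounded degree \cite{GHL26}, a regime that we do not cover.

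\paragraph{Information-theoretic limits.}
Model \eqref{eq:model} belongs to the matrix tensor product family. Its limiting mutual information under i.i.d.\ priors is studied in \cite{Ree20,CMX22,YLS25}, and AMP for it in \cite{RR23}. The value $\MSE(\Theta)$ is the replica-symmetric prediction for a Gaussian prior, and we claim no novelty for it as a lower bound. Our contribution is that a spectral method attains it without knowing $\Theta$. We prove Proposition~\ref{prop:IT} directly, by the area argument of \cite{DAM17}.

\paragraph{Lehner's formula.}
Our probabilistic inputs are Lehner's formula \cite{Leh99}, the two-sided bounds of Bandeira, Cipolloni, Schr\"oder and van Handel \cite{BCSvH24}, and the universality theorem of Brailovskaya and van Handel \cite{BvH24}. Reducing Lehner's formula when the mean has low rank is the strategy of \cite{BCSvH24} for isotropic and block-structured noise. Kunisky \cite{Kun26} uses dual certificates in the isotropic case. Section~\ref{sec:edge} adapts these ideas to several views, a connection suggested in \cite{YSL26}.

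\section{Proof outlines}\label{sec:outline}
We describe the argument for Theorem~\ref{thm:main} with all error terms omitted.

\paragraph{Why the top eigenvector is not used.}
Take $L=1$ and $\Theta_1=\Diag(\theta_1,\theta_2)$ with $\theta_1>\theta_2>1$. Then $H(\Theta)$ contains the block $\theta_2Y_1-\theta_2^2I$, whose top eigenvalue tends to $1+(\theta_1-\theta_2)(\theta_2-1/\theta_1)>1$. So the pinning of the \emph{top} eigenvalue fails for higher rank. We will show that an eigenvalue at $1$ nevertheless persists.

\paragraph{Eigenvectors at the point $1$.}
Let $T$ be any tuple with $Q_T\succ0$, and let $M=I-Q_T$. If $H(T)N=N$, then $R=U^\top N$ and $P=N^\top N$ satisfy
\begin{equation}\label{eq:two}
\cK_T[R]=RM^{-1},\qquad P-M\cS_T[P]M=R^\top R
\end{equation}
(Proposition~\ref{prop:eigvec}). The second relation expresses the unobserved matrix $R^\top R$ through the observed matrix $P$, and does not involve $\Theta$. For an accepted pair, $P=Q_T$, and it gives $R=\Omega Q_T$ for an isometry $\Omega$.

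\paragraph{Selection by free energy.}
Inserting this into the first relation yields
\[
\Phi_\Theta(\Omega Q_T\Omega^\top)=\sF(T)+\frac14\sum_l\big\|Q_T^{1/2}(\Omega^\top\Theta_l\Omega-T_l)Q_T^{1/2}\big\|_F^2.
\]
The left side is at most $\sF(\Theta)$. Hence every accepted $T$ has $\sF(T)\le\sF(\Theta)$, with equality only for the supercritical part of $\Theta$. It then remains to check that this part is accepted.

\section{Variational analysis of the matrix Dyson equation}\label{sec:variational}
Part (a) of the next lemma is a form of Haagerup's Cauchy--Schwarz inequality; see \cite[Chapter 7]{Pis03}.

\begin{lemma}\label{lem:CS}
Let $\Theta$ and $T$ be arbitrary tuples.
\begin{enumerate}[label=(\alph*)]
\item $\|\cK_T\|^2\le\SNR(\Theta)\SNR(T)$. Moreover, $\cS_T[E]=\SNR(T)E$ for some nonzero $E\succeq0$.
\item If $A,E\succ0$ and $A\cS_T[E]A\preceq\rho E$, then $\cK_T\preceq\sqrt{\rho\,\SNR(\Theta)}\;A^{-1}\otimes I_d$.
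\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $R=\Omega_1\Delta\Omega_2^\top$ be a compact singular value decomposition. Then
\[
\ip{R}{\cK_T[R]}=\sum_l\big\langle\Delta^{1/2}\Omega_1^\top\Theta_l\Omega_1\Delta^{1/2},\ \Delta^{1/2}\Omega_2^\top T_l\Omega_2\Delta^{1/2}\big\rangle .
\]
By Cauchy--Schwarz, its square is at most $\ip{R_1}{\cS_\Theta[R_1]}\ip{R_2}{\cS_T[R_2]}$, where $R_i=\Omega_i\Delta\Omega_i^\top\succeq0$ has the same Frobenius norm as $R$. This gives the bound. If $\Theta=T$ and $R$ is a top eigenvector of $\cS_T$, it also shows that $R_1$ or $R_2$ maximizes the Rayleigh quotient.

(b) Let $T'_l=A^{1/2}T_lA^{1/2}$ and $E'=A^{-1/2}EA^{-1/2}\succ0$. Then $\cS_{T'}[E']\preceq\rho E'$. Pairing with the positive semidefinite top eigenvector of $\cS_{T'}$ gives $\SNR(T')\le\rho$. Now apply (a) to $\cK_{T'}=(A^{1/2}\otimes I)\cK_T(A^{1/2}\otimes I)$.
\end{proof}

\begin{proposition}\label{prop:Q}
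For every tuple $T$, the potential $\Phi_T$ has a unique maximizer $Q=Q_T$, which is continuous in $T$. Write $M=I-Q$ and $\cS=\cS_T$.
\begin{enumerate}[label=(\alph*)]
\item The following equivalent identities hold:
\begin{equation}\label{eq:MDE}
\cS[Q]=QM^{-1},\qquad M^{-1}+\cS[M]=I+\cS[I],\qquad Q-M\cS[Q]M=Q^2.
\end{equation}
\item Both $\ker Q$ and $\ran Q$ are invariant under every $T_l$. The restriction of $T$ to $\ker Q$ has $\SNR\le1$. Its restriction to $\ran Q$ has maximizer $Q|_{\ran Q}$ and free energy $\sF(T)$. Moreover, $Q\ne0$ if and only if $\SNR(T)>1$.
\item Suppose that $Q\succ0$. Then $\cL[P]=P-M\cS[P]M$ is invertible on $\Sym_k$, its inverse preserves positive semidefiniteness, and $Q_{T'}$ is smooth in $T'$ near $T$. Also,
\begin{equation}\label{eq:gap}
A_*^{-1}+\cS[A_*]\preceq I+\cS[I]-Q^2/4,\qquad\text{where } A_*=M+Q/2.
\end{equation}
\end{enumerate}
\end{proposition}
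The middle identity in \eqref{eq:MDE} is the matrix Dyson equation of $H_1(T)$ at $z=1$.

\begin{proof}
\emph{Step 1. Stationarity.} The superlevel sets of $\Phi_T$ are compact, so a maximizer $P$ exists. Let $G=2\nabla\Phi_T(P)=\cS[P]-P(I-P)^{-1}$. Perturbing in positive semidefinite directions gives $G\preceq0$, and rescaling $P$ gives $\ip GP=0$. Hence $GP=0$. If $\Pi$ is the projection onto $\ker P$, it follows that $G=\Pi G\Pi=\Pi\cS[P]\Pi\succeq0$. So $G=0$, which is \eqref{eq:MDE}. The equality $\Pi\cS[P]\Pi=0$ gives $P^{1/2}T_l\Pi=0$. Thus $\ker P$ is invariant, and so is $\ran P$ because $T_l$ is symmetric.

Let $T^-$ be the restriction to $\ker P$, and let $E\succeq0$ be a top eigenvector of $\cS_{T^-}$, extended by zero. Then
\[
\Phi_T(P+sE)=\Phi_T(P)+\tfrac14s^2\big(\SNR(T^-)-1\big)\|E\|_F^2+O(s^3).
\]
Hence $\SNR(T^-)\le1$. In particular, $P\ne0$ if $\SNR(T)>1$.

\emph{Step 2. Uniqueness.} Let $P'$ be any maximizer, and put $E=\Pi P'\Pi$. Then
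\[
\cS[E]=\Pi\cS[P']\Pi\succeq\Pi(P'+P'^2)\Pi\succeq E+E^2.
\]
Since $\SNR(T^-)\le1$, we get $\|E\|_F^2\ge\ip{E}{\cS[E]}\ge\|E\|_F^2+\tr E^3$, so $E=0$. By symmetry, $P$ and $P'$ have the same kernel. The same computation with $I$ in place of $\Pi$ shows that $P'=0$ if $\SNR(T)\le1$.

On their common range, $P$ and $P'$ are positive definite fixed points of the order-preserving map $f(P)=I-(I+\cS[P])^{-1}$. Let $a>0$ be the largest number with $P\succeq aP'$. If $a<1$, then $\cS[P']\succ0$ gives $P\succeq f(aP')\succ af(P')=aP'$, a contradiction. So $P\succeq P'$, and by symmetry $P=P'$.

The claim about $\ran Q$ holds because the potential of the restricted tuple is a restriction of $\Phi_T$. By \eqref{eq:MDE}, $M\succeq(1+\|T\|_F^2)^{-1}I$. Hence, if $T'\to T$, every limit point of $Q_{T'}$ lies in the domain of $\Phi_T$ and maximizes it. This proves continuity.

\emph{Step 3. Stability.} Let $Q\succeq qI$ with $q>0$. The order-preserving map $P\mapsto M\cS[P]M$ sends $Q$ to $QM\preceq(1-q)Q$. Every symmetric matrix lies between two multiples of $Q$, so the powers of this map decay geometrically. The Neumann series then gives both claims on $\cL^{-1}$. The derivative of $P\mapsto P-f(P)$ at $Q$ is $\cL$, so smoothness follows from continuity and the implicit function theorem. Finally,
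\[
M^{-1}+\cS[M]-A_*^{-1}-\cS[A_*]=M^{-1}-2(I+M)^{-1}-\tfrac12QM^{-1}=\tfrac12Q^2M^{-1}(I+M)^{-1}\succeq Q^2/4.\qedhere
\]
\end{proof}

\section{The spectral edge of a spiked Kronecker matrix}\label{sec:edge}
We use three known results. For an $m\times m$ self-adjoint random matrix $\bX$, let $\sigma^2=\|\EE(\bX-\EE\bX)^2\|$, and let $v^2$ be the norm of the $m^2\times m^2$ covariance matrix of its entries. Below, $C$ is universal and $t\ge0$. The original statements involve a parameter $\sigma_*\le v$, which we replace by $v$.
\begin{enumerate}[label=(T\arabic*)]
\item (\cite[Corollary 2.3]{BCSvH24}, with \cite[Corollary 1.5]{Leh99} as stated there.) Let $\bX$ be Gaussian, let $\cE[\bA]=\EE[(\bX-\EE\bX)\bA(\bX-\EE\bX)]$, and let
$\ell=\inf\sigma_1(\EE\bX+\bA^{-1}+\cE[\bA])$, the infimum being over positive definite Hermitian $\bA$. Then $|\sigma_1(\bX)-\ell|\le C\sqrt{v\sigma}(\log m)^{3/4}+Cvt$ with probability at least $1-e^{-t^2}$.
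\item (\cite[Theorem 2.6]{BvH24}.) Let $\bX-\EE\bX$ be a sum of independent centered matrices of norm at most $r$, and let $\bX'$ be Gaussian with the same mean and covariance. Then $|\sigma_1(\bX)-\sigma_1(\bX')|\le C(vt^{1/2}+r^{1/3}\sigma^{2/3}t^{2/3}+rt)$ with probability at least $1-me^{-t}$.
\item (\cite[Theorem 1.2]{Tro12}.) If $\bX$ is centered and Gaussian, then $\PP(\|\bX\|\ge t)\le2me^{-t^2/(2\sigma^2)}$.
\end{enumerate}

Let $T\ne0$ be a tuple of size $k$, let $\Gamma\in\Sym_k$, and let $K$ be a self-adjoint map on $\RR^{d\times k}$. Define
\[
\Edge_T(\Gamma,K)=\inf_{A\in\Sym_k,\,A\succ0}\max\Big\{\sigma_1\big(\Gamma+\cS_T[A]+A^{-1}\big),\ \sigma_1\big((\Gamma+\cS_T[A])\otimes I_d+K\big)\Big\}.
\]
Let $\tau^2$ be the larger of $\|\cS_T[I]\|$ and the norm of the Gram matrix $(\ip{T_l}{T_{l'}})_{l,l'}$. Note that $\tau\le\|T\|_F$.

\begin{proposition}\label{prop:edge}
Suppose that Assumption~\ref{ass:noise} holds, $n\ge3$, $k\le n$ and $1\le d\le n/2$. There is a universal $C$ such that, with probability at least $1-n^{-10}$,
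\[
\big|\sigma_1\big(\Gamma\otimes I_n+\bU K\bU^\top+Z_T\big)-\Edge_T(\Gamma,K)\big|\le C\tau\epsilon_n.
\]
\end{proposition}
\begin{proof}
\emph{Step 1. Reduction to Lehner's formula.} Write $Z_T=n^{-1/2}\sum_{l,\,i\le j}W_{ij}^{(l)}T_l\otimes E_{ij}$, where $E_{ii}=e_ie_i^\top$ and $E_{ij}=e_ie_j^\top+e_je_i^\top$. All variances are at most $2$, and the $E_{ij}$ are orthogonal with $\|E_{ij}\|_F^2\le2$. Hence $\sigma^2\le2\tau^2$ and $v^2\le4\tau^2/n$.

Under (A2), each summand has norm at most $\beta\tau$. Applying (T2) with $t=C\log n$, we may pass to Gaussian entries with the same variances, at a cost of $C\tau\epsilon_n$. Rescaling these entries to have the variances in (A1) changes $Z_T$ by a centered Gaussian matrix with $\sigma^2\le\tau^2(\beta^2+2/n)$. By (T3), this also costs at most $C\tau\epsilon_n$. So we may assume (A1). By (T1), it suffices to show that $|\ell-\Edge_T(\Gamma,K)|\le C\tau\sqrt{d/n}$.

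Write $\cS=\cS_T$, $\Pi=UU^\top$ and $\Pi^\perp=I-\Pi$. For real symmetric $A$ and $J$,
\begin{equation}\label{eq:GOE}
\cE[A\otimes J]=\cS[A]\otimes\tfrac1n\big((\tr J)I_n+J\big).
\end{equation}

\emph{Step 2. Upper bound.} Given $A\succ0$ and $s>0$, take $\bA=A\otimes\Pi^\perp+sI\otimes\Pi$. By \eqref{eq:GOE},
\[
\bA^{-1}+\cE[\bA]\preceq A^{-1}\otimes\Pi^\perp+\cS[A]\otimes I_n+(s^{-1}+2s\tau^2d/n)I.
\]
After adding $\Gamma\otimes I_n+\bU K\bU^\top$, the right side is block diagonal with respect to $I\otimes\Pi$. Optimizing over $s$ and $A$ gives $\ell\le\Edge_T(\Gamma,K)+3\tau\sqrt{d/n}$.

\emph{Step 3. Lower bound.} The objective defining $\ell$ is convex in $\bA$. It is invariant under complex conjugation, and under conjugation by $I\otimes\Omega$ for every orthogonal $\Omega$ with $\Omega U=U$. By averaging, we may assume that $\bA=A\otimes\Pi^\perp+\bU\bA'\bU^\top$ with $A,\bA'\succ0$ real. With $\alpha=1-d/n$, \eqref{eq:GOE} gives
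\[
\bA^{-1}+\cE[\bA]\succeq A^{-1}\otimes\Pi^\perp+\alpha\cS[A]\otimes I_n.
\]
Put $\tilde A=\alpha A+(1-\alpha)I/\tau$. Then $\cS[\tilde A]\preceq\alpha\cS[A]+(\tau d/n)I$, and operator convexity of the inverse gives $\tilde A^{-1}\preceq A^{-1}+(\tau d/n)I$. Using $\tilde A$ in the definition of $\Edge_T$, we obtain $\Edge_T(\Gamma,K)\le\ell+2\tau d/n$.
\end{proof}

Any choice of $A$ bounds $\Edge_T$ from above. Lower bounds come from the following certificate.

\begin{lemma}\label{lem:dual}
Let $M\succ0$, let $P\succeq0$ be nonzero, and let $R\in\RR^{d\times k}$. Suppose that $P=M\cS_T[P]M+R^\top R$ and $\ip{R}{K[R]}\ge\ip{R}{RM^{-1}}$. Then $\Edge_T(-M^{-1}-\cS_T[M],K)\ge0$.
\end{lemma}
\begin{proof}
Write $\cS=\cS_T$ and $\Gamma=-M^{-1}-\cS[M]$. Fix $A\succ0$, and let $z$ be the maximum in the definition of $\Edge_T$. Test the first matrix in that maximum against $M\cS[P]M\succeq0$ and the second against the vector $R$. Adding the results,
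\[
z\tr P\ge\ip{\Gamma+\cS[A]}{P}+\ip{A^{-1}}{M\cS[P]M}+\ip{R^\top R}{M^{-1}}=\ip{\cS[P]}{A-2M+MA^{-1}M}.
\]
The equality uses $\ip{P-R^\top R}{M^{-1}}=\ip{\cS[P]}{M}$. Since $A-2M+MA^{-1}M=(A-M)A^{-1}(A-M)\succeq0$, we get $z\ge0$.
\end{proof}

\section{Eigenvectors near the point $1$}\label{sec:eigvec}
We now prove \eqref{eq:two}. In this section $L$, $d$ and $\Theta$ are fixed, and $\kappa\ge2$ and $\eta$ are free parameters. We write $x\lesssim y$ if $x\le\kappa^Cy$, where $C$ depends only on $(L,d,\Theta)$.

\begin{proposition}\label{prop:eigvec}
There is $C_0=C_0(L,d,\Theta)$ with the following property. Let $T$ be $\kappa$-admissible, let $M=I-Q_T$, and let $\epsilon_n\le\eta\le\kappa^{-C_0}$. Then the following hold with probability at least $1-n^{-9}$.
\begin{enumerate}[label=(\alph*)]
\item $\sigma_1(H_1(T))\le1-1/(8\kappa^2)$.
\item Whenever $\|H(T)N-N\|_F\le\eta\|N\|_F$, the matrices $R=U^\top N$ and $P=N^\top N$ satisfy
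\[
\|\cK_T[R]-RM^{-1}\|_F\lesssim\eta\|N\|_F,\qquad \|P-M\cS_T[P]M-R^\top R\|_F\lesssim\sqrt\eta\,\|N\|_F^2.
\]
\item Whenever $\cK_T[R_0]=R_0M^{-1}$, there is $N$ with $\|N\|_F\lesssim\|R_0\|_F$ and
\[
\|U^\top N-R_0\|_F+\|H(T)N-N\|_F\lesssim\epsilon_n\|R_0\|_F.
\]
\end{enumerate}
\end{proposition}
\begin{proof}
We drop $T$ from the notation. By \eqref{eq:MDE}, $M\succeq I/(2\kappa^2)$ and
\[
D:=I-H_1=(M^{-1}+\cS[M])\otimes I_n-Z.
\]
We apply Proposition~\ref{prop:edge} to $2+k(k+1)+kd$ deterministic pairs $(\Gamma,K)$, each time with error at most $\delta=C\kappa\epsilon_n$. For large $C_0$, this number is at most $n$, and $\delta\le\gamma:=1/(8\kappa^2)$ and $\sqrt\eta\le1/(4\kappa^2)$.

\emph{Step 1. A family of operator inequalities.} For $A\succ0$, let
\[
D_A=(A^{-1}+\cS[A])\otimes I_n-\bU(A^{-1}\otimes I_d)\bU^\top-Z.
\]
The choice $A$ itself shows that $\Edge(-A^{-1}-\cS[A],A^{-1}\otimes I_d)\le0$. Hence
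\begin{equation}\label{eq:DA}
D_A\succeq-\delta I\qquad\text{for }A\in\{M,\ A_*,\ M\pm\sqrt\eta\,E_j\},
\end{equation}
where $(E_j)$ is an orthonormal basis of $\Sym_k$. By \eqref{eq:gap}, $D\succeq D_{A_*}+2\gamma I\succeq\gamma I$. This proves (a).

\emph{Step 2. The resolvent in the signal directions.} Let $\cG=\bU^\top D^{-1}\bU$. From \eqref{eq:DA} with $A=M$ we get $\bU(M^{-1}\otimes I)\bU^\top\preceq(1+\delta/\gamma)D$. Equivalently, $\cG\preceq(1+\delta/\gamma)M\otimes I$.

For the converse, let $a$ belong to a fixed orthonormal basis of $\RR^{d\times k}$. Lemma~\ref{lem:dual} applies with $K[\cdot]=a\ip{a}{\cdot}/\ip{a}{aM}$, $R=aM$ and $P=\cL^{-1}[R^\top R]$. So $\sigma_1(\bU K\bU^\top-D)\ge-\delta$, and some $N\neq0$ satisfies
\[
(1-\delta/\gamma)\ip{N}{DN}\le\frac{\ip{Ua}{N}^2}{\ip{a}{aM}}\le\frac{\ip{a}{\cG a}}{\ip{a}{aM}}\,\ip{N}{DN}.
\]
Thus $\ip{a}{\cG a}\ge(1-\delta/\gamma)\ip{a}{aM}$. The positive semidefinite map $(1+\delta/\gamma)M\otimes I-\cG$ therefore has trace at most $2kd\delta/\gamma$, and so
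\begin{equation}\label{eq:iso}
\|\cG-M\otimes I_d\|\lesssim\epsilon_n.
\end{equation}
For (c), take $N=D^{-1}(UR_0M^{-1})$. Then $U^\top N=\cG[R_0M^{-1}]$ and $N-HN=U\cK[R_0-U^\top N]$. The claim follows from \eqref{eq:iso}.

\emph{Step 3. The two relations.} Let $N$ be as in (b), with $\|N\|_F=1$. Apply $\bU^\top D^{-1}$ to $N-HN=DN-U\cK[R]$. This gives $\|R-\cG\cK[R]\|_F\le\eta/\gamma$, and the first bound follows from \eqref{eq:iso}. For the second, consider
\[
g(A)=\ip{N}{D_AN}=\ip{P}{\cS[A]}+\ip{P-R^\top R}{A^{-1}}-\ip{N}{ZN}.
\]
By the first bound, $g(M)=\ip{N}{N-HN}+\ip{R}{\cK[R]-RM^{-1}}\lesssim\eta$. By \eqref{eq:DA}, $g(M\pm\sqrt\eta\,E_j)\ge-\delta$. The second derivatives of $g$ are $\lesssim1$ on these segments, so Taylor's theorem gives $|\ip{\nabla g(M)}{E_j}|\lesssim\sqrt\eta$ for every $j$. Since $\nabla g(M)=\cS[P]-M^{-1}(P-R^\top R)M^{-1}$, the second bound follows.
\end{proof}

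\section{Proof of the main theorem}\label{sec:adaptive}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\kappa$ and $\eta$ be as in Definition~\ref{def:est}. For every fixed $m$, we have $\kappa^m\sqrt\eta\to0$ and $\epsilon_n=o(\eta^m)$. We write $x\approx y$ if $\|x-y\|_F\lesssim\sqrt\eta$. If $d_+\ge1$, fix an isometry $\Omega_0\in\RR^{d\times d_+}$ onto $\ran Q_\Theta$, and put $T^0_l=\Omega_0^\top\Theta_l\Omega_0$.

We work on the following event. The conclusions of Proposition~\ref{prop:eigvec} hold for every tuple in the grid. They also hold for $T^0$, with a constant in place of $\kappa$ and $\sqrt{\epsilon_n}$ in place of $\eta$. Finally, $\|W^{(l)}\|\le3\sqrt n$ for all $l$, which follows from Proposition~\ref{prop:edge} with $k=1$. This event has probability at least $1-n^{-8}$ for large $n$. All estimates below are deterministic on it and uniform in $U$.

\emph{Step 1. The overlap of an accepted pair.} Let $(T,N)$ be accepted, with $T$ of size $k$. Put $M=I-Q_T$ and $R=U^\top N$. Proposition~\ref{prop:eigvec}(b) and \eqref{eq:MDE} give
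\begin{equation}\label{eq:acc}
\cK_T[R]\approx RM^{-1},\qquad R^\top R\approx Q_T-M\cS_T[Q_T]M=Q_T^2.
\end{equation}
Since $Q_T\succeq I/\kappa$, the isometry $\Omega=R(R^\top R)^{-1/2}$ is well defined, and $R\approx\Omega Q_T$.

\emph{Step 2. Accepted tuples have size at most $d_+$.} Let $R_-=(I-\Pi_+)R$. As $\Pi_+$ commutes with each $\Theta_l$, we have $\cK_T[R_-]\approx R_-M^{-1}$. The restriction of $\Theta$ to $\ker Q_\Theta$ has $\SNR\le1$, and $M\cS_T[Q_T]M\preceq(1-1/\kappa)Q_T$. Lemma~\ref{lem:CS}(b), applied to this restriction, gives
\[
\big(1-\sqrt{1-1/\kappa}\big)\ip{R_-}{R_-M^{-1}}\le\ip{R_-}{R_-M^{-1}-\cK_T[R_-]}.
\]
Hence $R_-\approx0$, and $R^\top\Pi_+R\approx Q_T^2$ is nonsingular. So $k\le d_+$. If $\SNR(\Theta)\le1$, then $d_+=0$ and no pair is accepted. This proves (i), and the loss in this case is $\|\Theta\|_F^2=\MSE(\Theta)$. From now on, $d_+\ge1$.

\emph{Step 3. The free energy identity.} For an accepted pair, define the tuples
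\[
\Xi_l=Q_T^{1/2}T_lQ_T^{1/2},\qquad \Xi_l'=Q_T^{1/2}\Omega^\top\Theta_l\Omega\,Q_T^{1/2}.
\]
By \eqref{eq:acc} and \eqref{eq:MDE},
\begin{equation}\label{eq:calib}
\ip{\Xi}{\Xi'}\approx\ip{R}{\cK_T[R]}\approx\tr(Q_T^2M^{-1})=\ip{Q_T}{\cS_T[Q_T]}=\|\Xi\|_F^2.
\end{equation}
Let $\tilde Q=\Omega Q_T\Omega^\top$. Then $\ip{\tilde Q}{\cS_\Theta[\tilde Q]}=\|\Xi'\|_F^2\approx\|\Xi\|_F^2+\|\Xi'-\Xi\|_F^2$. Since $\tilde Q$ and $Q_T$ have the same nonzero eigenvalues,
\begin{equation}\label{eq:key}
\Phi_\Theta(\tilde Q)\approx\sF(T)+\tfrac14\|\Xi'-\Xi\|_F^2.
\end{equation}

\emph{Step 4. A tuple close to $T^0$ is accepted.} Let $Q_0=Q_{T^0}\succ0$ and $R_0=\Omega_0Q_0$. Since $\Theta_l\Omega_0=\Omega_0T_l^0$, we have $\cK_{T^0}[R_0]=\Omega_0\cS_{T^0}[Q_0]=R_0(I-Q_0)^{-1}$. Proposition~\ref{prop:eigvec}(c) provides a bounded $N_0$ with
\[
U^\top N_0=R_0+O(\epsilon_n),\qquad \|H(T^0)N_0-N_0\|_F=O(\epsilon_n).
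\]
In particular $\|N_0\|_F$ is bounded away from zero, so part (b) applies with tolerance $\sqrt{\epsilon_n}$. It gives $\cL[N_0^\top N_0]=Q_0^2+O(\epsilon_n^{1/4})$, where $\cL$ is the map of Proposition~\ref{prop:Q}(c) for $T^0$. As $\cL[Q_0]=Q_0^2$, we obtain $N_0^\top N_0=Q_0+O(\epsilon_n^{1/4})$.

Round the entries of $T^0$ to $\eta^3\mathbb Z$ to obtain $T$. By Proposition~\ref{prop:Q}, $Q_T=Q_0+O(\eta^3)$ and $\sF(T)\to\sF(\Theta)$, and $T$ is $\kappa$-admissible for large $n$. Since $H(T)-H_1(T)$ has rank at most $d^2$, Proposition~\ref{prop:eigvec}(a) gives $\dim\cV_T\le d^2\le\kappa^2$. Also $\|H(T)N_0-N_0\|_F=O(\eta^3)$, so $N_0$ is within $O(\eta^2)$ of $\cV_T$. Project $N_0$ onto $\cV_T$ and round its coordinates. The resulting $N$ has $\|N^\top N-Q_T\|_F=O(\eta^2)$, so $(T,N)$ is accepted.

\emph{Step 5. Conclusion.} By Step 4, $\sF(\hat T)\ge\sF(\Theta)-o(1)$. Apply \eqref{eq:key} to $(\hat T,\hat N)$, and recall that $\Phi_\Theta\le\sF(\Theta)$. We get $\|\Xi'-\Xi\|_F\to0$ and $\Phi_\Theta(\tilde Q)\to\sF(\Theta)$. The maximizer is unique and superlevel sets are compact, so
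\[
\Omega Q_{\hat T}\Omega^\top\to Q_\Theta.
\]
This forces $\hat k\ge d_+$ for large $n$, so $\hat k=d_+$ by Step 2. It follows that the eigenvalues of $Q_{\hat T}$ converge to the nonzero eigenvalues of $Q_\Theta$, and that $\Omega\Omega^\top\to\Pi_+$. The three limits in (ii) now follow from $\Xi'-\Xi\to0$, $R\approx\Omega Q_{\hat T}$ and $\hat N^\top\hat N\approx Q_{\hat T}$.

Finally, with $P=\hat N^\top\hat N$, \eqref{eq:calib} gives
\[
\sum_l\|\hat S_l-S_l\|_F^2=\|\Theta\|_F^2-2\ip{R}{\cK_{\hat T}[R]}+\ip{P}{\cS_{\hat T}[P]}\approx\|\Theta\|_F^2-\|\Xi\|_F^2.
\]
Here $\|\Xi\|_F^2=\|\Xi'\|_F^2+o(1)\to\ip{Q_\Theta}{\cS_\Theta[Q_\Theta]}$. In both regimes the loss is always $\lesssim1$, and the exceptional event has probability at most $n^{-8}$. So the convergence also holds in mean.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rankone}]
Since $\ran Q_\Theta$ is invariant under $v_lv_l^\top$, each $v_l$ lies in $\ran Q_\Theta$ or in $\ker Q_\Theta$. By irreducibility of $B$, they all lie in the same one. They span $\RR^d$ and $Q_\Theta\ne0$, so $Q_\Theta\succ0$ and $\Omega$ is orthogonal. Theorem~\ref{thm:main}(ii) gives $\hat V-\Omega^\top V\pto0$ for suitable signs. The stated limits follow from the same theorem and $X=\sqrt n\,UV$.
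\end{proof}

\section{The top eigenvalue for rank-one views}\label{sec:rankone}
In this section $\Theta_l=\sqrt{\lambda_l}\,v_lv_l^\top$. We write $Q=Q_\Theta$, $M=I-Q$ and $\cS=\cS_\Theta=\cK_\Theta$. The preceding proof shows that $Q\succ0$ when $\SNR(\Theta)>1$. The next lemma extends to singular $B$ a result of \cite[Section 8.2]{YSL26}, whose proof uses a similar rearrangement.

\begin{lemma}\label{lem:pin}
If $\SNR(\Theta)>1$, then $\ip{R}{\cS[R]}\le\ip{R}{RM^{-1}}$ for every $R\in\RR^{d\times d}$. Equality holds exactly when $R$ is a multiple of $Q$.
\end{lemma}
\begin{proof}
Work in an eigenbasis of $Q$, with eigenvalues $q_i$. Put $m_i=1-q_i$, $w_{ij}=q_im_j/q_j$ and $s_{ij}=R_{ij}+R_{ji}$. The matrix with entries $\tilde R_{ij}=s_{ij}w_{ij}/(w_{ij}+w_{ji})$ has the same symmetric part as $R$. By Cauchy--Schwarz and \eqref{eq:MDE},
\begin{align*}
\ip{R}{\cS[R]}&=\sum_l\lambda_l(v_l^\top\tilde Rv_l)^2\le\sum_l\lambda_l(v_l^\top Qv_l)(v_l^\top\tilde R^\top Q^{-1}\tilde Rv_l)\\
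&=\ip{\tilde R^\top Q^{-1}\tilde R}{QM^{-1}}=\sum_{i,j}\frac{\tilde R_{ij}^2}{w_{ij}}=\frac12\sum_{i,j}\frac{s_{ij}^2}{w_{ij}+w_{ji}}.
\end{align*}
The inequality now follows from
\[
w_{ij}+w_{ji}=m_i+m_j+\frac{(q_i-q_j)^2}{q_iq_j},\qquad \frac{s_{ij}^2}{m_i+m_j}\le\frac{R_{ij}^2}{m_j}+\frac{R_{ji}^2}{m_i}.
\]
Suppose that equality holds. Then $s_{ij}=0$ whenever $q_i\ne q_j$, and $R_{ij}/m_j=R_{ji}/m_i$ for all $i,j$. Thus $R$ is symmetric and commutes with $Q$, and $\tilde R=R$. Equality in the first use of Cauchy--Schwarz gives $Q^{-1}Rv_l=c_lv_l$ for some $c_l$. Since $Q^{-1}R$ is symmetric, $(c_l-c_{l'})B_{ll'}=0$. By irreducibility the $c_l$ coincide, so $R$ is a multiple of $Q$. Conversely, $R=Q$ gives equality by \eqref{eq:MDE}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rankone}]
The Gram matrix of the $\Theta_l$ has norm $\SNR(\Theta)$. Taking the trace of the eigenvector equation in Lemma~\ref{lem:CS}(a) shows that $\SNR(\Theta)\le\|\cS[I]\|$. So $\tau^2=\|\cS[I]\|=\|\sqrt\Lambda B\sqrt\Lambda\|$. Let $\Gamma=-\cS[I]=I-M^{-1}-\cS[M]$. By Proposition~\ref{prop:edge}, $\sigma_1(H_1(\Theta))$ and $\sigma_1(H)$ are within $\delta_n$ of
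\[
\sigma_+=\Edge_\Theta(\Gamma,0)\qquad\text{and}\qquad z_*=\Edge_\Theta(\Gamma,\cS),
\]
respectively. By definition, $z_*\ge\sigma_+$.

(i) Let $z>\sigma_+$, and choose $A_0\succ0$ with $\Gamma+\cS[A_0]+A_0^{-1}\prec zI$. The map $A\mapsto(zI-\Gamma-\cS[A])^{-1}$ preserves order and sends $\{0\preceq A\preceq A_0\}$ into itself. Its iterates from $0$ increase to a fixed point $A\succ0$. For $E=A_0-A\succeq0$,
\[
0\preceq\cS[E]\prec A^{-1}-A_0^{-1}\preceq A^{-1}EA^{-1}.
\]
So $E\succ0$, and Lemma~\ref{lem:CS}(b) with $\rho=1$ gives $\cS\preceq A^{-1}\otimes I$. Using this $A$ in the definition of $\Edge_\Theta$ shows that $z_*\le z$. Hence $z_*=\sigma_+$.

The choice $A=I$ gives $\sigma_+\le1$. If $\SNR(\Theta)=1$, apply Lemma~\ref{lem:dual} with $M=I$, $R=0$, $K=0$ and $P$ the eigenvector from Lemma~\ref{lem:CS}(a). It gives $\sigma_+\ge1$. If $\SNR(\Theta)<1$, take $A=I+s(\mathrm{Id}-\cS)^{-1}[I]$ with small $s>0$. Then $A^{-1}+\cS[A-I]=(1-s)I+O(s^2)$, so $\sigma_+<1$.

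(ii) The choice $A=M$ and Lemma~\ref{lem:pin} give $z_*\le1$. Lemma~\ref{lem:dual} with $P=R=Q$ gives $z_*\ge1$. The bound on $\sigma_+$ is \eqref{eq:gap}. With $R=U^\top N$, the overlap bound follows from
\[
1-\delta_n\le\ip{N}{H_1(\Theta)N}+\ip{R}{\cS[R]}\le\sigma_++\delta_n+\SNR(\Theta)\|R\|_F^2.
\]

(iii) Apply Proposition~\ref{prop:eigvec} with $T=\Theta$ and a constant $\kappa$. Let $N'$ be any unit vector with $\|HN'-N'\|_F\le\eta$. By Lemma~\ref{lem:pin}, the kernel of $M^{-1}\otimes I-\cS$ is spanned by $Q$. The first bound in part (b) therefore gives $U^\top N'=aQ+O(\eta)$, where $a=\ip{Q}{U^\top N'}/\|Q\|_F^2$. Since $\cL[Q]=Q^2$, the second bound gives
\[
N'^\top N'=a^2Q+O(\sqrt\eta),\qquad\text{and hence}\qquad a^2\tr Q=1+O(\sqrt\eta).
\]
Taking $N'=N$ and $\eta=\max(\delta_n,\epsilon_n)$ proves the overlap formulas. Now take $\eta=\eta_0$, a small constant. If $H$ had two eigenvalues in $[1-\eta_0,1+\eta_0]$, the span of their eigenvectors would contain a unit $N'$ with $a=0$. This contradicts the last display, so $\sigma_2(H)\le1-\eta_0$.
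\end{proof}

\section{Discussion}
For a fixed number of bounded-rank views in Gaussian noise, the recovery threshold and the minimax error can both be attained spectrally, without any knowledge of the signals. Several questions remain. Our estimator is tuned for asymptotic analysis: the search is exponential in $L$, and the guarantee is for each fixed $\Theta$. A practical version might replace the grid by an iteration. Optimality is proved only for Gaussian noise and for worst-case or uniform $U$, and structured priors or other noise laws may allow smaller errors. In particular, we do not address the conjecture of \cite{YSL26} that $\SNR=1$ is the computational threshold for general i.i.d.\ priors.

\appendix
\section{Proof of the information-theoretic bound}\label{sec:IT}
\begin{proof}[Proof of Proposition~\ref{prop:IT}]
Theorem~\ref{thm:main}(iii) gives the upper bound, so it suffices to bound the Bayes risk from below. Let $G\in\RR^{n\times d}$ be standard Gaussian, and let $U=G(G^\top G)^{-1/2}$, which is uniformly distributed. Write $\cS=\cS_\Theta$. The case $\Theta=0$ is trivial. Removing the common kernel of the $\Theta_l$ changes neither the model nor $\MSE(\Theta)$, so we assume that $\cS[I]\succeq sI$ for some $s>0$.

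For $t\ge0$, consider the observations $Y_l=\sqrt t\,S_l+W^{(l)}/\sqrt n$. Let $m_n(t)\le\|\Theta\|_F^2$ be the Bayes risk for estimating $(S_l)_l$, which is nonincreasing in $t$. The I-MMSE identity \cite{GSV05} says that, for a channel $\sqrt{\mathsf{snr}}\,x+\text{standard Gaussian}$, the derivative of the mutual information in $\mathsf{snr}$ is half the minimal mean squared error. Since $W^{(l)}/\sqrt2$ is standard Gaussian in $\Sym_n$,
\begin{equation}\label{eq:IMMSE}
I(G;Y)=\frac n4\int_0^tm_n(u)\,du.
\end{equation}
Put $Q_t=Q_{\sqrt t\,\Theta}$, $M_t=I-Q_t$ and $\rho(t)=\|\Theta\|_F^2-\ip{Q_t}{\cS[Q_t]}$. The function $\rho$ is continuous, and $\rho(1)=\MSE(\Theta)$. Theorem~\ref{thm:main}, applied to $\sqrt t\,\Theta$, gives
\begin{equation}\label{eq:upper}
\limsup_nm_n(t)\le\rho(t),\qquad t>0.
\end{equation}

\emph{Step 1. The area under $\rho$.} The function $t\mapsto\sF(\sqrt t\,\Theta)$ is a maximum of affine functions, with a continuous maximizer. Its derivative is therefore $\frac14\ip{Q_t}{\cS[Q_t]}$. Using $t\ip{M_t}{\cS[Q_t]}=\tr Q_t$, we obtain
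\begin{equation}\label{eq:area}
\frac14\int_0^t\rho=\frac t4\|\Theta\|_F^2-\sF(\sqrt t\,\Theta)=-\frac12\log\det M_t+\frac t4\ip{M_t}{\cS[M_t]}.
\end{equation}
Let $t>1/s$. The restriction of $\sqrt t\,\Theta$ to any nonzero invariant subspace has $\SNR\ge ts>1$, as one sees by testing against the identity. So $Q_t\succ0$ by Proposition~\ref{prop:Q}(b). If $q$ is its smallest eigenvalue, then $Q_tM_t^{-1}=t\cS[Q_t]\succeq tsqI$, which gives $\|M_t\|=1-q\le1/(ts)$. Hence the last term in \eqref{eq:area} is $O(1/t)$.

\emph{Step 2. The area under $m_n$.} Fix $t>1/s$, and take $\hat N$ and the orthogonal matrix $\Omega$ from Theorem~\ref{thm:main}(ii). On the event $\hat k\ne d$, set $\hat N=0$ and $\Omega=I$. Let $\tilde\Omega$ be the nearest point to $\Omega$ in a $(1/n)$-net of the orthogonal group of size $n^{O(1)}$. Put $\Delta=G-\sqrt n\,\hat N\tilde\Omega^\top$. Since $\hat N$ is bounded and $\EE\|G/\sqrt n-U\|_F^2\to0$, the theorem gives
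\[
\Sigma_n:=\tfrac1n\EE[\Delta^\top\Delta]\to I-2Q_t+Q_t=M_t.
\]
Write $h$ for differential entropy. The entropy of $\tilde\Omega$ is $O(\log n)$, and $G-\Delta$ is a function of $(Y,\tilde\Omega)$. By the Gaussian maximum entropy bound,
\[
h(G\mid Y)\le h(\Delta\mid Y,\tilde\Omega)+O(\log n)\le\frac n2\log\det(2\pi e\Sigma_n)+O(\log n).
\]
Thus $\liminf_nI(G;Y)/n\ge-\frac12\log\det M_t$. With \eqref{eq:IMMSE} and \eqref{eq:area}, this gives
\begin{equation}\label{eq:lower}
\liminf_n\int_0^tm_n\ge\int_0^t\rho-O(1/t).
\end{equation}

\emph{Step 3. Conclusion.} Fix $b>0$, and let $t>\max(1+b,1/s)$. Apply \eqref{eq:upper} and the reverse Fatou lemma on $[0,t]\setminus[1,1+b]$, and subtract from \eqref{eq:lower}. By monotonicity of $m_n$,
\[
b\liminf_nm_n(1)\ge\liminf_n\int_1^{1+b}m_n\ge\int_1^{1+b}\rho-O(1/t).
\]
Let $t\to\infty$ and then $b\to0$ to obtain $\liminf_nm_n(1)\ge\MSE(\Theta)$.
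\end{proof}

\end{document}
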